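\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\bm}{\mathbf m}
\newcommand{\bw}{\mathbf w}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\oW}{\overline W}

\begin{document}

\title{Generalized Severi varieties relative to a smooth cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the integral plane curves of degree $d$ and any genus having prescribed contacts of total order at most $3d-2$ with a smooth cubic, at general fixed points and at mobile points, form an irreducible variety. The bound is optimal. For contacts with a line, we show that the fixed points need not be general.
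\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $V_{d,g}\subset\PP^N=|\cO_{\PP^2}(d)|$ be the variety of irreducible nodal curves of genus $g$. Severi asserted that it is irreducible, and Harris \cite{Ha} proved it. The computation of its degree \cite{Ra,CH} led to subvarieties defined by tangency conditions, to which Zahariuc extended Harris's theorem.

\begin{theo}[\cite{Za}]
The curves of $V_{d,g}$ having prescribed contacts with a line, at general fixed points and at mobile points, form a nonempty irreducible variety.
\end{theo}

Contacts with a line have total order at most $d$. Deformation theory leaves room for about $3d$ conditions, and the natural place to impose that many is a smooth cubic $E$. Our main result, Theorem \ref{main}, gives irreducibility relative to every smooth cubic, in every genus, up to total order $3d-2$. This fails for $3d-1$. In genus at least three, the two remaining intersection points may be fixed as well. We also remove the word ``general'' from the theorem above.

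Since \cite{Za}, Christ, He and Tyomkin \cite{CHT1,CHT2} have solved the Severi problem in arbitrary characteristic for the plane and many toric surfaces, and Bruno and Lelli-Chiesa \cite{BL} have treated genus at least four in the primitive class of a general K3 surface. Rational curves on del Pezzo surfaces, without tangency conditions, were treated earlier by Testa \cite{Te}. For Severi varieties relative to a cubic, the local theory is developed in \cite[Lecture III]{CHR}. Contacts of total order less than $3d$ also appear in the isotopy results of \cite{LLS} for embedded symplectic curves.

The new difficulty is that curves may specialize to a multiple of $E$ together with multiple covers of rigid rational curves, and such limits are obstructed. The proof has three steps.

(1) We let the contact conditions move off $E$ and normalize the resulting family. In this normalization, the components we want to compare are disjoint, except possibly at curves containing $E$.

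(2) The rational curves form a connected locus in the same space, and none of their limits contains $E$.

(3) Every component meets this locus. To see this, we degenerate to a curve containing $E$ and move two transversal contact points through its nodes until we can leave the locus of such curves.

The reduction to rational curves is Harris's. Connectedness in codimension one is used for a similar purpose in \cite{BL}. Passing between boundary divisors by means of the equation of a node is the idea of \cite{Za}, and our moves resemble the tropical ones in \cite{CHT1,CHT2}.

One would like irreducibility, in positive dimension, whenever the orders of all the contacts with $E$ have no common divisor. We do not prove this: our argument needs two transversal points. We work over $\CC$.

\section{Notation and preliminaries}

\subsection{Generalized Severi varieties}
Throughout, $E$ is a smooth cubic, $H$ is the hyperplane class and $0\le g\le\binom{d-1}2$.

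\begin{defn}
Let $D$ be $E$ or a line, let $\bm=(m_1,\dots,m_n)$ be positive integers with sum $|\bm|$, and let $\Lambda=(p_1,\dots,p_l)$ be distinct points of $D$, with $0\le l\le n$. Then $V^D_{d,g}(\Lambda,\bm)$ is the locus of integral curves $Y\neq D$ of degree $d$ and geometric genus $g$, smooth along $D$, such that
\[ Y\cdot D=m_1p_1+\dots+m_np_n+\Delta \]
for some further distinct points $p_{l+1},\dots,p_n$ and some reduced divisor $\Delta$ disjoint from the $p_i$.
\end{defn}

\begin{thm}[Main Theorem]\label{main}
The variety $V^D_{d,g}(\Lambda,\bm)$ is nonempty and irreducible in each of the following cases.
\begin{enumerate}
\item $D=E$, $|\bm|\le 3d-2$ and $\Lambda$ is general.
\item $D=E$, $g\ge3$, $|\bm|=3d$, $l=n$, at least two of the $m_i$ equal $1$, and $\Lambda$ is general subject to $\sum m_ip_i\sim dH$.
\item $D$ is a line, $|\bm|\le d$ and $\Lambda$ is arbitrary.
\end{enumerate}
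Its dimension is $3d+g-1-|\bm|+n-l$ in (1) and (3), and $g$ in (2).
\end{thm}

The general member is nodal, except perhaps when it meets $E$ in only three points. In that case we only show that it has ordinary multiple points.

\begin{exmp}
No limit of rational curves contains $E$, so the linear projection $\overline V_{d,0}\to|\cO_E(d)|$ is finite of degree $\deg\overline V_{d,0}$. This degree exceeds $1$ for $d\ge3$. Hence (1) fails for $3d-1$ fixed transversal points.

If $|\bm|=3d$ and $c>1$ divides every $m_i$, then $\sum(m_i/c)p_i$ can be any of the $c^2$ roots of $dH$. For $d\geq 3$ all of them occur for smooth curves, by Bertini's theorem. So the variety can be disconnected even when all points are mobile.
\end{exmp}

\subsection{Deformations of maps}\label{def}
We recall some standard deformation theory \cite{CH,CHR}. Let $f:C\to\PP^2$ be a nonconstant map from a smooth connected curve of genus $g$, with image different from $E$. The points of $P=f^{-1}(E)$ are its \emph{contact points}, and their multiplicities in $f^*E$ are their \emph{weights}. Let $R$ be the ramification divisor of $f$ on $C\setminus P$.

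The first order deformations preserving the weights are the sections of
\[ \mathcal N_f=\operatorname{coker}\big(T_C(-P)\to f^*T_{\PP^2}(-\log E)\big). \]
We have $\chi(\mathcal N_f)=g+|P|-1$, and $\mathcal N_f$ is $\cO(K_C+P-R)$ modulo torsion. We call $f$ \emph{regular} if $H^1(\mathcal N_f)=0$. In local coordinates with $E=\{y=0\}$, a deformation $v$ gives, up to a unit, the form
\[ \omega_v=\dot x\,dy/y-\dot y\,dx/y\in H^0(K_C+P-R). \]
At a contact point $q$ of weight $w$, with $x$ centered at $f(q)$, put $\epsilon_q=(y/x^w)(q)$.

\begin{lem}\label{forms}
Let $f$ be general in an irreducible family whose images move in dimension $b$. Then the forms $\omega_v$ span a space of dimension at least $b$. Moreover:
\begin{enumerate}
\item The residue of $\omega_v$ at $q$ is $w$ times the velocity of $f(q)$. If $f(q)$ is constant, then $\omega_v(q)=0$ as soon as $f$ is ramified at $q$ or $\epsilon_q$ is constant.
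\item If two branches of $f$ are tangent away from $E$, the values of the $\omega_v$ at the two points satisfy a linear relation. If a branch is tangent to a fixed curve away from $E$, the $\omega_v$ vanish there.
\item If $b>g$, then $f$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
The form $\omega_v$ measures the normal displacement of the image, which gives the first claim and (2). The local formula gives (1). For (3), a special divisor has at most $g$ independent sections.
\end{proof}

Thus $b\le g+|P|-1$. We call the family \emph{full} if equality holds. Then the $\omega_v$ span $H^0(K_C+P)$, and the general member has the following properties.
\begin{itemize}
\item The images of the contact points are general subject to $\sum w_if(q_i)\sim dH$.
\item If $|P|\ge2$, these images move and are distinct, and $R=0$.
\item If $|P|\ge3$, then $f$ is an immersion without tangent branches. If $|P|\ge4$, its image is nodal.
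\item The map is birational onto its image unless $g=0$ and $|P|\le2$. Indeed, the bound forces the normalized image to have the same $g$ and $|P|$, and Riemann--Hurwitz applies.
\end{itemize}
Summing over components gives a bound for a connected nodal source of arithmetic genus $g$ with $k$ contact points, all of them smooth points:
\begin{equation}\label{bound}
b\le g+k-1.
\end{equation}
Equality requires a single noncontracted component, which has geometric genus $g$ and moves in a full family.

For $\bw=(w_1,\dots,w_k)$ with sum $3d$, let $M_g(\bw)$ be the space of maps from smooth pointed curves that are birational onto their images and satisfy $f^*E=\sum w_iq_i$. It is cut out by $3d$ equations in the space of pointed maps, so all its components are full. In particular, each component of $M_g(\bm,1,1)$ dominates $E^n$. Appending ones to $\bm$, we see that \emph{it suffices to prove Theorem \ref{main}(1) for $|\bm|=3d-2$ and $l=n$.}

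\subsection{Limits}
Let a stable map $f$ be a limit of maps in $M_g(\bw)$, and let $A$ be a connected component of $f^{-1}(E)$. Let $\nu$ run over the branches meeting $A$ but not contained in it, with weights $\mu_\nu$. Then, on $E$,
\begin{equation}\label{balance}
\sum_{q_i\in A}w_if(q_i)-\sum_\nu\mu_\nu f(\nu)\sim 3\deg(A/E)\,H.
\end{equation}
To see this, take the leading term of the equation of $E$ along each component of $A$ in a one-parameter smoothing, and push forward its divisor. The contributions of the nodes of $A$ cancel (compare \cite{Ga}). In particular, $A$ contains a marked point.

\section{Moving the contact conditions off the cubic}

\subsection{The family and its local equations}\label{charts}
Fix $\bm$ with $|\bm|=3d-2$. Let $T$ be the smooth variety of tuples $Z=(Z_1,\dots,Z_n)$ of disjoint connected curvilinear subschemes of $\PP^2$ of lengths $m_i$. It contains the tuples $(m_ip_i)$ lying on $E$, which we identify with an open subset of $E^n$. For such a tuple, write $V_g(Z)$ for the generalized Severi variety.

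Let $\cV_g\subset\PP^N\times T$ be the closure of the set of pairs $(Y,Z)$ with $Y\in V_{d,g}$ and $Z\subset Y_{\rm sm}$. It is irreducible \cite{Ha}, of dimension $\dim T+g+1$. Let $\cX_g$ be its normalization, and let $\cX_g^\circ$ be the open subset where $Y\not\supset E$. Let $\cM_g$ be the normalized closure of the same set in $\overline{\cM}_{g,n}(\PP^2,d)\times T$. The map $\cM_g\to\cX_g$ is proper with connected fibers. Fibers over $T$ are denoted by a subscript $Z$.

A linear series is unramified at a general point of a curve. Applying this to tangent spaces, one point at a time, we obtain:
\begin{equation}\label{dom}
\parbox{0.85\textwidth}{In a family of integral curves of dimension at least $3d-2$, some member contains a general $Z\in T$ in its smooth locus.}
\end{equation}

Let $(f,Z)\in\cM_g$, with $Z\subset E$ and the image of $f$ not containing $E$. Choose local coordinates $(x_i,y_i)$, holomorphic in $Z$, such that $Z_i=\{y_i=x_i^{m_i}=0\}$ and such that $y_i$ defines $E$ when $Z_i\subset E$. If no $q_i$ lies on a contracted component, let $\cL$ be the germ defined in $\overline{\cM}_{g,n}(\PP^2,d)\times T$ by
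\[ x_i(q_i)=0,\qquad \operatorname{ord}_{q_i}y_i\ge m_i. \]

We also allow one $q_i$ to lie on a \emph{bridge}: a contracted line joining two noncontracted branches whose weights satisfy $\mu+\mu'=m_i$. After contracting the bridge, the universal curve is locally $uv=ab$, with $q_i=(a,b)$. Put $c=\gcd(\mu,\mu')$. Pass to the smooth toric chart over the $(a,b)$-plane with coordinates $s$ and $\zeta^{\pm1}$, where $\zeta=a^{\mu/c}/b^{\mu'/c}$, and $a,b$ are $s^{\mu'/c},s^{\mu/c}$ times powers of $\zeta$. The function
\[ \theta=(u-a)^{m_i}/u^{\mu'}=\pm\zeta^c(v-b)^{m_i}/v^{\mu} \]
is regular on the universal curve over this chart, and equals $u^\mu\pm\zeta^cv^{\mu'}$ when $s=0$. In this case we define $\cL$ over the chart, using the equations $x_i(q_i)=0$ and $y_i\in(\theta)$ at $q_i$. On $s=0$, they say that the two branches have contacts $\mu,\mu'$ with $Z_i$, and they determine $\zeta^c$.

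In both cases $\cM_g$ maps locally to $\cL$, finitely and generically injectively. For a bridge, note that on nearby smooth curves $y_i/\theta$ has no zeros on the annulus and has winding number zero. So $\log|y_i/\theta|$ has the same mean on both boundary circles. This bounds $\zeta^{\pm1}$, which are therefore holomorphic on $\cM_g$.

\subsection{The components are disjoint}

\begin{prop}\label{disjoint}
Let $Z\in E^n$ be general. The irreducible components of $\cX^\circ_{g,Z}$ have dimension $g+1$, correspond bijectively to those of $V_g(Z)$, and are pairwise disjoint. Over the complement of a subset of $\cX^\circ_{g,Z}$ of dimension less than $g$, the space $\cM_g$ agrees locally with $\cL$ and is smooth over $T$, and the source of each map is one of the following:
\begin{enumerate}
\item[(a)] a smooth curve;
\item[(b)] an immersed smooth curve of genus $g-1$, with two points joined by a bridge or by a node away from $E$;
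\item[(c)] two smooth curves joined in one of these two ways.
\end{enumerate}
\end{prop}

\begin{proof}
As $Z$ is general, no curve of degree at most $d$ meets $E$ only in the support of $Z$. So a cycle $Y\not\supset E$ containing $Z$ is either integral or a sum $Y_1+Y_2$ of two integral curves. In the second case each $Y_j$ has one contact point off $Z$. This point cannot move when $Z$ is fixed, so $Y_j$ moves in dimension at most its geometric genus.

Let $f$ be general in an irreducible subvariety of $\cM_g$ which lies over and dominates $E^n$, and whose cycles do not contain $E$ and move in dimension at least $g$ for fixed $Z$. They move in dimension at least $g+n$ altogether. We claim that $f$ is of type (a), (b) or (c), and that the tangent space to $\cL|_{E^n}$ at $f$ has dimension at most $g+n+1$. Note that a contracted connected subcurve carries at most one marked point.

\emph{Case 1: one noncontracted component, of geometric genus $g$.} By the first paragraph, this includes all double covers. The source is smooth by stability, and $f$ is regular by Lemma \ref{forms}(3). Preserving all the weights imposes $n+2-|P|$ further equations and leaves a tangent space of dimension $g+|P|-1$. The claim follows.

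\emph{Case 2: one noncontracted component, of genus $h<g$.} For fixed $Z$, at most two contact points move. Lemma \ref{forms} forces $h=g-1$, with two moving points $r,r'$ and the $\omega_v$ spanning the base point free space $H^0(K+r+r')$. So the normalization is immersed.

A contracted subcurve of positive genus cannot be attached at a single immersed point: a projection would map its neighborhood in a nearby smooth curve onto a disc with degree one. Also, the component of $f^{-1}(p_i)$ containing $q_i$ accounts for the whole intersection number $m_i$. Hence $f$ is of type (b). If it has a node away from $E$, the normalization moves in a full family as $Z$ varies, with $n+2\ge3$ contact points. The two branches are then transverse.

\emph{Case 3: two noncontracted components.} Their geometric genera must add up to $g$, so they are smooth and joined once. As $Z$ varies, each moves in a full family with at least two contact points. If there is no bridge, they move independently, so they meet transversally and away from $E$ by Lemma \ref{forms}(2).

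In Cases 2 and 3, the locus where the source remains singular is given by one equation, namely the parameter of the node or $s$. For a node, this locus is \'etale over the space of deformations of the normalization. For a bridge, it is \'etale over the subspace where two contact points have the same image, which is an independent condition by Lemma \ref{forms}(1). Since $R=0$, its tangent space has dimension $g+n$ either way. This proves the claim.

The tangent space to $\cL$ thus has dimension at most $\dim\cM_g$. So $\cL$ is smooth at $f$ and agrees with $\cM_g$, and $\cM_g|_{E^n}$ is smooth of dimension $g+n+1$ there. Generic smoothness over $E^n$ gives the last assertion of the proposition.

Every component of $\cX^\circ_{g,Z}$ has dimension at least $g+1$. By the bounds above, its general curve is integral of genus $g$ with two moving contact points, so it lies in $V_g(Z)$. Conversely, $\cL$ is smooth over $T$ at a general point of any component of $V_g(Z)$, because $H^1(K+r+r')=0$. This gives the bijection.

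If two components meet, then by Fact \ref{groth} two components meet in dimension at least $g$. Over a general point of this intersection, $\cM_{g,Z}$ is smooth along a connected fiber. Only one of its components meets that fiber, a contradiction.
\end{proof}

\subsection{Rational curves}

\begin{lem}\label{collide}
For general $Z\in E^n$, every component of $\cM_{0,Z}$ contains a map with $dx_1(q_1)=0$. It also contains a birational map from $\PP^1$ with weight $m_1+1$ at $q_1$ and one contact point off $Z$.
\end{lem}

\begin{proof}
The component is a complete curve. Since $K+r+r'$ is trivial on $\PP^1$, the function $\epsilon_{q_1}$ is nonconstant on it. At a pole we have $dx_1(q_1)=0$.

Up to sign, $\epsilon_{q_1}$ is the ratio of the coefficients of $x_1^{m_1}$ and $y_1$ in the equation of $Y$. At a zero we therefore have $(Y\cdot E)_{p_1}>m_1$. Then $Y$ is integral, with one contact point off $Z$, and the source is smooth. The vanishing of $\epsilon_{q_1}$ gives $\operatorname{ord}_{q_1}y_1>m_1$.
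\end{proof}

\begin{lem}\label{jets}
The general fiber of $\cX_0\to T$ is irreducible.
\end{lem}

\begin{proof}
We may assume $d\ge2$, and we use induction on $\sum(m_i-1)$.

Suppose all $m_i=1$, so that $n\ge4$. Let $T'\to(\PP^2)^n$ be the finite part of the Stein factorization of the evaluation map of $\overline{\cM}_{0,n}(\PP^2,d)$. Attach the line $p_1p_2$ to a rational curve of degree $d-1$ through the other $3d-4$ points. Sliding $p_1$ along the line gives a section of $T'$ over it. As $T'$ is irreducible, its components over a general such line are conjugate, so all are sections.

For general $p_2,\dots,p_n$, the branch curve in the $p_1$-plane is therefore a union of lines through $p_2$. The same holds for $p_3$ and $p_4$, so it is empty. By symmetry and purity, $T'$ is \'etale over $(\PP^2)^n$, hence of degree one.

Now let $m_1\ge2$, and let $T\to T^-$ shorten $Z_1$ by one. The inductive hypothesis for $(m_1-1,m_2,\dots,m_n,1)$ shows that $\cM_0\to T^-$ has irreducible general fiber. By Fact \ref{section}, it suffices to find a rational section of $\cM_0$ over a general fiber of $T\to T^-$. This fiber is parametrized by $y_1\mapsto y_1-\lambda x_1^{m_1-1}$.

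By Lemma \ref{collide}, the divisor $dx_1(q_1)=0$ meets $\cM_{0,Z}$ in a finite nonempty set for general $Z\in E^n$. So it dominates $T$, and we may take a point $f$ of it over a general point of $T$, in a chart where $\cM_0=\cL$ is smooth.

The same stable map $f$ satisfies the equations for general $\lambda$. If $q_1$ is not on a bridge, this is because $x_1^{m_1-1}$ vanishes there to order at least $2m_1-2\ge m_1$. If it is on a bridge, it is because $\mu,\mu'\le m_1-1$. Moreover, $\zeta^c$ depends on $\lambda$ only if $\mu$ or $\mu'$ equals $m_1-1$, and then $c=1$. So $\zeta$ is a rational function of $\lambda$. Since $\cL$ is smooth at the resulting point for all but finitely many $\lambda$, this is the required section.
\end{proof}

The branches of $\overline V_{d,g}$ at a nodal rational curve correspond to the choices of $g$ nodes to be smoothed. Let $\cR_g\subset\cX_g$ be the closure of the set of points over pairs $(Y,Z)$ with $Y\in V_{d,0}$ and $Z\subset Y_{\rm sm}$.

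\begin{prop}\label{connected}
The general fibers of $\cR_g$ and $\cX_g$ over $T$ are irreducible. Every fiber $\cR_{g,Z}$ is nonempty, connected and contained in $\cX_g^\circ$.
\end{prop}

\begin{proof}
The monodromy group of $V_{d,0}$ on the nodes is the full symmetric group \cite{Ha}. By Lemma \ref{jets}, that of a general fiber over $T$ is a normal subgroup. For $d\le3$ there is at most one node. For $d\ge4$, the rational curves with one tacnode and otherwise nodes form a divisor \cite{DH1}. A general fiber meets it transversally, by \eqref{dom} and generic smoothness. So the subgroup contains a transposition and is the whole group.

Thus $\cR_g$ has irreducible general fiber. The rest follows from Facts \ref{section} and \ref{zariski}, since a limit of rational curves cannot contain $E$.
\end{proof}

\section{Limits containing the cubic}

Let $W$ be a component of $M_g(\bw)$ with $k\ge3$, and let $\oW$ be its closure in the coarse space of stable maps. Let $\Phi:\oW\to\PP^N\times E^k$ record the image cycle and the images of the marked points. A prime divisor $\cD\subset\oW$ is \emph{essential} if $\dim\Phi(\cD)=g+k-2$. It is \emph{standard} if, in addition, its cycles contain $E$.

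\subsection{Standard divisors}

\begin{lem}\label{standard}
The source of a general member of a standard divisor consists of a connected \'etale cover $E'$ of $E$, smooth curves $C_j$ moving independently in full families, and unmarked contracted rational trees. A curve $C_j$ with at least two contact points meets $E'$ at each of its unmarked contact points. The other $C_j$ are attached to $E'$ at their only contact point, directly or through a tree. There are no other attachments.

Give a marked point $\alpha\in E'$ its weight $e_\alpha>0$. For a node $\alpha\in E'$, let $e_\alpha$ be minus the total weight attached there. Divide these \emph{special points} into groups:
\begin{itemize}
\item $G_0$ consists of the marked points of $E'$ and the nodes leading to curves $C_j$ with marked points;
\item the nodes on each unmarked $C_j$ with at least two contact points form a group;
\item each remaining node forms a group by itself.
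\end{itemize}
The positions of the special points are subject only to one relation $\sum_{\alpha\in G}e_\alpha f(\alpha)=\mathrm{const}$ for each group $G$. Moreover, $\sum_{G_0}e_\alpha\ge9$.
\end{lem}

\begin{proof}
Let $A$ run over the connected components of $f^{-1}(E)$, carrying $k_A\ge1$ marked points. Let $C_j$ be the closures of the components of the complement, with arithmetic genera $g_j$ and $n_j$ contact points. Then
\[ \sum_j(g_j+n_j-1)=g-1+\sum_A(1-p_a(A)). \]
Once the cycle is fixed, the marked points of $A$ contribute no parameters if $A$ is contracted, and at most $k_A-1$ otherwise, by \eqref{balance}. With \eqref{bound}, this gives
\[ g+k-2\le g+k-1-\sum_Ap_a(A). \]
Some $A_0$ maps onto $E$, so equality holds throughout. Thus $A_0$ is an \'etale cover $E'$ with contracted trees attached, and every other $A$ is contracted, of genus zero, with one marked point. The $C_j$ are smooth and move independently in full families, and the marked points of $A_0$ are constrained only by \eqref{balance}.

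When $n_j\ge2$, the contact points of $C_j$ have moving, distinct images. So if some $A\ne A_0$ met two branches, it would meet only curves with $n_j=1$, and the source would be disconnected. By stability, every $A\neq A_0$ is a point.

The stated relations for the marked points and branches on $A_0$ now follow from \eqref{balance} and \S\ref{def}, and so does the inequality. We have $|G_0|\ge2$ because $k\ge2$, and the coefficients of each relation have nonzero sum. So the marked points of $A_0$, and the attachments of curves with $n_j\ge2$, have moving images different from all the others. They therefore lie on $E'$ itself.
\end{proof}

\begin{lem}\label{top}
If $g\ge1$ and the marked point $r$ has weight one, there is a standard divisor with $r\in E'$.
\end{lem}

\begin{proof}
Fix the images of all marked points in general position. The forms $\omega_v$ then span $H^0(K)$, so $1/\epsilon_r$ is nonconstant. In terms of the equation $\phi$ of the cycle, it equals $-\phi_y/\phi_x$ at $f(r)$, which is regular unless $\phi$ vanishes on $E$. So its polar divisor on the normalization of $\Phi(\oW)$ gives a standard divisor. If $r$ lay on some $C_j$ there, $1/\epsilon_r$ would be finite.
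\end{proof}

\subsection{Passing to another divisor}
The rational $C_j$ with one contact point may be obstructed multiple covers. The next lemma lets us leave them unexamined.

\begin{defn}
A map $f\in\oW$ is \emph{tame} if its source is a union of \emph{principal} irreducible components and disjoint \emph{trees} (connected subcurves of arithmetic genus zero, not necessarily contracted), as follows. Each principal component is noncontracted, shares its image with no other component, and is of one of three kinds:
\begin{enumerate}
\item[(i)] it maps birationally onto a curve other than $E$;
\item[(ii)] it is an \'etale cover of $E$, carries a marked point, and meets each tree at most once;
\item[(iii)] it is smooth and rational with two contact points, and any tree meeting it is a contracted line with one marked point, of weight one, over a point where the image branch is not transverse to $E$.
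\end{enumerate}
A \emph{junction} is a tree, or a node between two principal branches. Its \emph{ends} are the principal branches meeting it and the marked points on it.
\end{defn}

\begin{lem}\label{cross}
Let $f$ be tame, and let $\Sigma$ be a junction with ends $\xi,\xi',\xi''$, where $\xi,\xi'$ are branches and $\xi\ne\xi',\xi''$. Then there is an essential divisor having general members with the following properties. They are arbitrarily small deformations of maps which differ from $f$ only inside the trees. In the deformation of a neighborhood of $\Sigma$, a node separates $\xi$ from $\xi'$ and $\xi''$.
\end{lem}

We call this \emph{crossing at} $(\xi\mid\xi',\xi'')$.

\begin{proof}
Let $\cF$ be the connected component of the fiber of $\Phi$ through $f$. Let $\cF'\subset\cF$ consist of the maps with the same principal components as $f$ and with trees having the same ends. It is closed, since spaces of stable maps are proper.

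We show that $\cF'$ is also open. In a small deformation with constant cycle, components with different image curves cannot merge. So a principal component deforms to a component of the same degree over the same image, possibly absorbing contracted rational curves. In case (i) its normalization is unchanged. In case (ii) it still has genus one, so it is the same \'etale cover. In case (iii) it cannot absorb the point of weight one, so it is the same cyclic cover. The special points on these components map to a fixed finite set, namely the images of the marked points and the singular points of the reduced cycle. So they neither move nor split. Hence $\cF'=\cF$.

Choose a small circle around $\Sigma$ on each branch meeting it, and a linear projection unramified along these circles. The projection identifies collars on all maps near $\cF$ with fixed annuli. Cut along the circles, keep the part containing the deformation of $\Sigma$, and close it up with discs. This gives a holomorphic family of nodal curves of genus zero.

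Mark two points in the disc of $\xi$, and one point for each of $\xi',\xi''$: a point of its disc, or the marked point itself. A suitable cross ratio of these four points vanishes exactly when a node separates the first two from the last two. The only ambiguity comes from the deck transformations in case (iii), and we multiply over these. We obtain a holomorphic function near $\cF$ which vanishes on $\cF$ and nowhere on $W$.

This function descends to the Stein factorization of $\Phi$, where its zero set has dimension $g+k-2$. A boundary divisor of $\oW$ dominating a component of that zero set has the required properties.
\end{proof}

\section{Proof of the main theorem}

By Propositions \ref{disjoint} and \ref{connected}, part (1) follows once every component of $\cX^\circ_{g,Z}$ is known to meet $\cR_g$. We treat genus one in \S4.1, produce a node in higher genus in \S4.2, and conclude in \S4.3. Parts (2) and (3) are proved in \S4.4 and \S4.5.

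From now on $\bw=(\bm,1,1)$, and $r,r'$ denote the last two marked points. An essential divisor is \emph{nodal} if its general source is irreducible with one node, mapping away from $E$. The normalization is then general in a component of $M_{g-1}(\bw)$. So a nodal divisor dominates the space of positions of the marked points. By Stein factorization, every component of a general fiber of $\oW$ over some of these positions contains general points of that divisor.

Summing the bound of \S\ref{def} over components gives the following criterion.
\begin{equation}\label{crit}
\parbox{0.85\textwidth}{An essential divisor is nodal if its general member has a nonseparating node, its contracted subcurves have genus zero, and $f^{-1}(E)$ consists of the marked points.}
\end{equation}

\subsection{Genus one}

\begin{lem}\label{j}
For general $Z\in E^n$, the $j$-invariant is nonconstant on every component of $V_1(Z)$.
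\end{lem}

\begin{proof}
Suppose not, and let $W\subset M_1(\bw)$ be the corresponding component. Let $B\subset\oW$ be a component of a general fiber over $E^k$. It is a complete curve, so some of its cycles contain $E$. Hence $j$ is that of a curve isogenous to $E$, and it is constant on $W$.

The boundary points of $B$ are general points of essential divisors. These are standard: by Proposition \ref{disjoint}, any other would have type (b), where $j=\infty$. After a finite base change, all sources over $W$ are identified with a fixed curve $C$.

Put $u_i=w_i\,df(q_i)$, so that the only relation among the $u_i$ is $\sum u_i=0$. Let $\sigma$ be the two-form with a simple pole along $E$. For tangent vectors $v,v'$ to $W$, the residue theorem on $C$, applied to $\sigma(\partial_vf,\partial_{v'}f)\,dz$, gives $\sum u_i\wedge dq_i=0$. So the differences $q_i-q_{i'}$ are constant along $B$.

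At a boundary point of $B$ we have $E'=C$, and the $C_j$ are rational and attached once. Since the $q_i$ remain distinct on $C$, each $C_j$ has at most one marked point. Let $e_i$ be the signed weight of the special point corresponding to $q_i$. Its image in $E$ has velocity $u_i/e_i$. Therefore
\[ d(q_i-q_{i'})=\lambda\,(u_i/e_i-u_{i'}/e_{i'}) \]
on $W$, for a constant $\lambda\ne0$. As $k\ge3$, this determines $(e_i)$ up to a scalar. As $\sum e_i>0$, it determines the signs. Thus the same marked points lie on $E'$ at every boundary point of $B$.

Such a point gives a section of the family over the normalization of $B$, near which the family is a product. So the section has self-intersection zero. But it is contracted by a generically finite morphism to $\PP^2$, a contradiction.
\end{proof}

\begin{prop}\label{one}
For general $Z\in E^n$, the variety $V_1(Z)$ is irreducible. Every component of $M_1(\bw)$ has a nodal divisor.
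\end{prop}

\begin{proof}
The general fiber of $\cX_1\to T$ is an irreducible projective surface. By \eqref{dom} it contains a rational curve with one cusp and otherwise nodes. Along the locus where these nodes persist, $\cX_1$ maps submersively to the versal deformation space of the cusp \cite{DH1}. By generic smoothness, the general fiber is \'etale over that space. So $j$ has a point of indeterminacy on the surface. Every component of a general level curve of $j$ passes through this point, so the level curve is connected.

Fix a very general $j_0$. Let $\mathcal J$ be the union of the components of the closure of $\{j=j_0\}\subset\cX_1$ that dominate $T$. Its fiber $\mathcal J_Z$ is connected by Fact \ref{zariski}. It lies in $\cX^\circ_1$, because the curve with invariant $j_0$ does not cover $E$.

By Lemma \ref{j}, every component of $\cX^\circ_{1,Z}$ has a point with $j=j_0$ at which $\cX_1\to T\times\mathbb A^1_j$ is smooth. So every component meets $\mathcal J_Z$, and Proposition \ref{disjoint} leaves only one. The points of $\cR_{1,Z}$ over general curves of $V_0(Z)$ have type (b) without a bridge. As $Z$ varies, they give a nodal divisor.
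\end{proof}

\subsection{Producing a node}

\begin{prop}\label{node}
For $g\ge1$, every component $W$ of $M_g(\bm,1,1)$ has a nodal divisor.
\end{prop}

\begin{proof}
Take a counterexample of least degree. Then $g\ge2$. In a standard divisor, call $C_j$ \emph{heavy} if it has positive genus or is attached at least twice. Since $g\geq 2$, there is a heavy component. There is also a marked point $q\ne r,r'$ on $E'$, since $\sum_{G_0}e_\alpha\ge9$.

Whenever we specialize inside a standard divisor, the principal components will be $E'$ and those $C_j$ whose images move. Except in Step 5, only points of weight one will lie on trees. Hence, by \eqref{balance} and stability, a divisor obtained by crossing either is standard or has $f^{-1}(E)$ equal to the set of marked points.

\emph{Step 1: no $C_j$ of positive genus has two contact points of weight one.} Otherwise, by minimality of $d$, we can specialize it to a general point of a nodal divisor of its own family, keeping the images of its contact points fixed. The limit is tame. Crossing at the new node gives an essential divisor with a nonseparating node away from $E$. It is not standard, so it is nodal by \eqref{crit}, a contradiction.

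\emph{Step 2: collisions on $E'$.} We will make a point $\alpha\in G_0$ collide with a node $\nu\in E'$, in one of two ways.

If $\alpha$ is marked, we move it together with another marked point of $E'$, fixing the other special points. Then $\alpha$ runs through all of $E'$.

If $\alpha$ and $\nu$ lead to different marked components, we move the component at $\alpha$ along a general curve in its family, and let $q$ compensate. Then $\alpha$ runs through a dense open subset of $E'$. This subset contains $\nu$, because $f(\nu)$ is general.

For general choices, no other special points collide, provided that one of the following holds:
\begin{enumerate}
\item[(I)] $\nu\in G_0$, and after merging $\alpha$ with $\nu$, at least two points of $G_0$ have nonzero signed weight;
\item[(II)] $\nu\notin G_0$, $e_\alpha=1$ and $|G_0|\ge3$.
\end{enumerate}
Indeed, consider the points of $G_0$ after merging in (I), or those other than $\alpha$ in (II). They satisfy a single linear relation, with at least two nonzero coefficients and with nonzero sum of coefficients. So each of them moves while the other groups stay fixed, and no two move together.

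\emph{Step 3: moving a point down.} Suppose that $\rho\in\{r,r'\}$ lies on $E'$, and that a heavy component $C_1$ is attached at $\nu$ with weight $\mu$. Assume that $\mu\ge2$ or that $C_1$ has a second attachment. If $C_1$ is a multiple cover, it is rational with two contact points, and we take for $\nu$ the one of larger weight. Its image is not transverse to $E$ there.

Let $\rho$ collide with $\nu$. If $\nu\in G_0$, then (I) holds, using $q$ and either the merged point or the second attachment. Otherwise (II) holds, since $G_0$ contains $q$, $\rho$, and either the other point of $\{r,r'\}$ or a node leading to it. The limit is tame. Cross at $(E'\mid C_1,\rho)$.

Near the junction, the side of the separating node containing $C_1$ has intersection number at least $\mu$ with $E$, and its only marked point is $\rho$. If the new divisor were not standard, we would get $\mu=1$. The node would then be nonseparating on the whole source, contradicting \eqref{crit}.

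So the new divisor is standard, and $\rho\notin E'$. By Lemma \ref{standard}, $\rho$ lies on a component whose specialization contains $C_1$, and this component is heavy. If $C_1$ met $E'$ directly, the new attachment has weight $\mu-1$.

\emph{Step 4: merging components.} Suppose that $r$ lies on a heavy $C_1$ and $r'$ on another component $C_2$. Both map birationally, since they have a contact point of weight one. Let a node of $C_2$ collide with a node of $C_1$; condition (I) holds. The two images remain different, since $C_1$ still moves when one contact point is fixed. Cross at $(E'\mid C_1,C_2)$.

Near the junction, the side containing $C_1$ and $C_2$ meets $E$ and has no marked point. So the new divisor is standard. It has a heavy component carrying both $r$ and $r'$.

\emph{Step 5: the case left out of Step 3.} Suppose that $r\in E'$, that $C_1$ has genus $g_1\ge1$ and a single attachment, of weight one, and that $r'\notin C_1$. We derive a contradiction. The curve $C_1$ has $n_1\ge2$ contact points. Let $q$, of weight $w$, collide with the attachment; (I) holds thanks to $r$ and $r'$. Cross at $(E'\mid C_1,q)$.

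The node splits the new general source into a deformation $C'$ of the union of $C_1$ and the line carrying $q$, and a curve $C''$ of arithmetic genus $g-g_1\ge1$ carrying $r,r'$. Near the junction, $C'$ has intersection number one with $E$. In a standard divisor this number would be at least $w+1$, so the new divisor is not standard. By \eqref{balance} there are two possibilities.
\begin{itemize}
\item If $w=1$, the node maps away from $E$, and $C''$ has $k-n_1$ contact points.
\item If $w\ge2$, then $q$ lies on a bridge, and $C''$ has $k-n_1+1$ contact points. One of them has the same image as a contact point of $C'$, which costs $C'$ one parameter.
\end{itemize}
In both cases \eqref{bound} bounds the number of parameters by exactly $g+k-2$. So $C''$ is smooth and moves in a full family.

By minimality of $d$, we can specialize $C''$ to a general point of a nodal divisor, keeping $C'$ fixed. Cross at the new node. The count just made shows that $q$ cannot remain on a bridge. So \eqref{crit} gives a nodal divisor of $W$, a contradiction.

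\emph{Step 6: conclusion.} Start from Lemma \ref{top}. By Steps 3 and 5, some standard divisor has one of $r,r'$ on a heavy component. We bring the other to that component by Step 3 or Step 4; the hypothesis of Step 3 now holds by Step 1.

So some standard divisor has a heavy $C_1$ carrying both $r$ and $r'$. By Step 1 it is rational, so it has two attachments $\nu_1,\nu_2$. Choose the divisor and $\nu_1$ so that the weight $\mu_1$ of $\nu_1$ is minimal.

Move $C_1$, fixing the images of its contact points other than $r,r'$. By Lemma \ref{collide}, one of these two points, say $r$, falls into $\nu_2$, and the limit is tame. Cross at $(C_1\mid E',r)$. The node is nonseparating, so by \eqref{crit} the new divisor is standard. In it, $r$ lies on $E'$, while the deformation of $C_1$ is heavy, carries $r'$, and still has weight $\mu_1$ at $\nu_1$. Step 3, applied at $\nu_1$, brings $r$ back and lowers this weight to $\mu_1-1$. This contradicts minimality.
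\end{proof}

\subsection{The induction on the genus}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We show by induction on $g$ that every component $X$ of $\cX^\circ_{g,Z}$ meets $\cR_g$. This is trivial for $g=0$.

Let $\cX^\bullet$ be the normalization of $\cX_{g-1}$ in the cover which chooses a node. Smoothing that node selects a branch of $\cV_g$, which defines a finite map $\cX^\bullet\to\cX_g$.

By Proposition \ref{node}, $X$ contains a $g$-dimensional family of maps with one node, whose normalizations fill a component of $V_{g-1}(Z)$. The two branches at the node are transverse, so it persists when the normalization is deformed to a general point of $\cX_{g-1}$. Since $\cM_g=\cL$ at these maps, the family lifts to $\cX^\bullet$. Its closure there maps onto a component of $\cX_{g-1,Z}$. By induction, it contains a point $x$ lying over $\cR_{g-1}$.

By going down, $x$ lies on a subvariety of $\cX^\bullet$ dominating $\cR_{g-1}$. The image of this subvariety in $\cX_g$ dominates $\cV_0$, so it lies in $\cR_g$. Hence the image of $x$ lies in $X\cap\cR_g$.

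The components of $\cX^\circ_{g,Z}$ are disjoint, and all meet the nonempty connected subset $\cR_{g,Z}$. So there is exactly one.
\end{proof}

\subsection{Fixing all the points}
We use the following consequence of the analysis of tacnodes in \cite[\S4]{CH}. Let a smooth germ $S$, on which $t$ is a coordinate, map to the versal deformation space of $y(y-x^\mu)=0$. Suppose that $\{t=0\}$ maps submersively onto the $\mu$-nodal stratum, and that the $t$-derivative of the equation does not vanish at the singular point. Then the closure of the $(\mu-1)$-nodal locus in $\{t\ne0\}$ is a single smooth germ.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put $h=\min(g,3d-9)\ge3$ and $\mu=3d-8-h$. By part (1), there is an immersed integral curve $Y'$ of degree $d-3$ and genus $g-h$, smooth along $E$, with $h$ contact points of weights $\mu,1,\dots,1$. Fix it.

Let $\Delta=\sum m_ip_i$ be general, cut out by a form $\phi_\Delta$, and let $\phi_E$ be the equation of $E$. Consider the curves $\phi_E\psi+t\phi_\Delta=0$ near $E+Y'$ which preserve the $\delta$-invariants of the singular points of $Y'$. These points have smooth branches and the adjoint conditions are independent. So the curves form a smooth germ $S$ on which $t$ is a coordinate \cite{DH2}.

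The hypotheses above hold at the point where $E$ and $Y'$ have contact $\mu$, since $Y'$ is regular and disjoint from $\Delta$. We obtain a single $g$-dimensional germ of integral curves of genus $g$ cutting out $\Delta$. It singles out a component of the Severi variety of $\Delta$, which is invariant under monodromy in $\Delta$. By part (1), this monodromy is transitive on components. So there is only one.
\end{proof}

\subsection{Arbitrary points on a line}

\begin{proof}[Proof of Theorem \ref{main}(3)]
We may assume $d\geq2$. For a line $D$ we have $\det T_{\PP^2}(-\log D)=\cO(2)$. So when all contact points are fixed, the forms of Lemma \ref{forms} lie in $H^0(K+2H-R)$, and an integral curve of degree $d'$ and genus $h$ moves in dimension at most $2d'+h-1$. As in \S\ref{def}, it then suffices to treat the case $|\bm|=d$, $l=n$.

Let $T_D\subset D^n$ be the set of tuples of distinct points. The curves cutting out $\sum m_ip_i$ form an affine bundle over $T_D$. Let $\cX$ be the normalized closure in this bundle of the family of generalized Severi varieties. By \cite{Za}, it is irreducible, with irreducible general fiber.

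The homotheties of $\PP^2\setminus D$ give the coordinate algebra of $\cX$ a nonnegative grading. Its degree zero part is finite and birational over $T_D$, hence equal to $\cO_{T_D}$. So every fiber $\cX_\Lambda$ has exactly one fixed point, and all its components contain that point.

It remains to check that the proof of Proposition \ref{disjoint} applies to every $\Lambda$. Consider a family of cycles in $\cX_\Lambda$ of dimension at least $2d+g-2$. By the bound above, its general member is reduced. It is either integral of genus $g$ or $g-1$, or has two components of total genus $g$.

In the first case, $K+2H-R$ is nonspecial because $2d+g-2>g$. In the other two, the forms span the base point free space $H^0(K+2H)$ on each component, and this series is very ample in the integral case. So the normalization is immersed, and the maps are of type (b) or (c), with transverse branches at a node.

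The tangent space computations in the charts of \S\ref{charts} therefore hold with $\Lambda$ fixed, and generic smoothness is not needed. As before, the components of $\cX_\Lambda$ correspond to those of $V^D_{d,g}(\Lambda,\bm)$ and are disjoint. So there is exactly one. Its general member is nodal, since $\deg(K+2H)\ge2g+2$.
\end{proof}

\section{Appendix}

We collect the three general results on fibers used above.

\begin{fact}\label{section}
Let $X\to S$ be a dominant morphism of irreducible varieties, with $X$ normal. If a subvariety $X'\subset X$ dominates $S$ with irreducible general fiber, then the general fiber of $X$ is irreducible.
\end{fact}

\begin{proof}
By normality, the algebraic closure of $\CC(S)$ in $\CC(X)$ lies in the local ring of $X$ along $X'$. So it embeds in $\CC(X')$, and therefore equals $\CC(S)$.
\end{proof}

\begin{fact}[Zariski]\label{zariski}
Let $X\to S$ be proper, with $S$ normal and irreducible. If every component of $X$ dominates $S$ and the general fiber is connected, then all fibers are connected.
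\end{fact}

\begin{proof}
The finite part of the Stein factorization is birational, hence an isomorphism.
\end{proof}

\begin{fact}[Grothendieck]\label{groth}
Let $X\to S$ be a morphism from a normal irreducible variety to a smooth one. If two irreducible components of a fiber meet, then some two of its components meet in dimension at least $\dim X-\dim S-1$.
\end{fact}

\begin{proof}
The completed local rings of $X$ are domains, and the fiber is cut out by $\dim S$ equations. By \cite[XIII, Th\'eor\`eme 2.1]{SGA}, it cannot be disconnected locally by removing a closed subset of dimension less than $\dim X-\dim S-1$.
\end{proof}

\end{document}
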